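# Scaling Theory and Exact Bounds for Aerogel Sintering

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scaling theory of aerogel sintering predicts that the specific surface area decreases with density as $\Sigma\sim\rho^{-\theta}$, where $\theta=D/3(3-D)$ and $D$ is the fractal dimension. This prediction is compared with the Stokes equations, for a three-dimensional solid of arbitrary shape and density. The exponent $\theta$ is expressed through the volume, area and mean curvature of the solid. The ratio of volume to area is shown to grow at a rate of at least $\theta\gamma/2\eta$, where $\gamma$ is the surface tension and $\eta$ the viscosity. Equality holds exactly when the flow follows the "dressing" rule of the simulations. A second inequality bounds the densification rate in terms of the bulk viscosity and gives an explicit error bound for the scaling exponent. For a connected solid with a single lower cut-off, this cut-off is shown to grow linearly in time, within constants independent of the density. The bulk viscosity cannot be eliminated from the density law: a connected network is exhibited which expands as it sinters.

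## 1. Introduction

An aerogel sinters when it is held at a temperature at which its glassy skeleton can flow. Surface tension thickens the skeleton, the pores shrink, and the sample evolves towards a dense glass. The classical theories describe this flow in an idealized geometry: two spheres [1], a spherical pore [2], or an array of cylinders [3]. For aggregates of fractal dimension $D$, Sempéré et al. [4] and Jullien et al. [5] proposed that the upper cut-off $\xi$, the lower cut-off $a$ and the specific surface area $\Sigma$ depend on the density as

$$\xi\sim\rho^{-1/3},\qquad a\sim 1/\Sigma\sim\rho^{D/3(3-D)} .\tag{1}$$

They assume that the structure is smoothed at the scale $a$ and contracts uniformly at larger scales. The simulations of [5] impose the same motion.

Later work introduced time through approximate treatments of the flow [6,7], used pore size distributions in cell models [8,9], or extracted sintering parameters from tomographic images [10]. Exact solutions and intrinsic estimates for the free-surface Stokes problem are available in two dimensions [11,12]. We know of no exact result relating (1) to the three-dimensional flow of a general solid.

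Here we obtain such results, assuming neither uniform contraction nor a model geometry. We first write the scaling theory in differential form (part 2A) and derive an identity for its error (part 2B). We deduce bounds on the surface area, the density and the lower cut-off, given in equations (17), (20) and (23), and examine their sharpness (part 3). We then discuss their relation to experiments (part 4) and conclude (part 5).

## 2. Constraints on theory

### A. Scaling theory

As in [5], the sample is the periodic repetition of a box, whose volume $V_B$ may be taken as large as we like. The solid $\Omega$ has volume $V$ per box, volume fraction $c=V/V_B<1$, and true density $\rho_S$, so that $\rho=c\rho_S$. Its wall $\Gamma$ is a smooth surface of area $S$, with normal $n$ pointing into the pores. The principal curvatures $k_1\ge k_2$ are counted positive for a solid ball. We put

$$H=k_1+k_2,\qquad M=\int_\Gamma H\,dS,\qquad b=\frac VS=\frac1{\rho_S\Sigma}.\tag{2}$$

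The dressing rule of [5] coats the solid with a layer of thickness $r$, then contracts it uniformly to restore its volume. Before contraction, the volume is $V(r)=V+Sr+\frac12Mr^2+O(r^3)$. After contraction, $\rho\propto V(r)$ and $\Sigma\propto V'(r)V(r)^{-2/3}$. The initial value of $-d\ln\Sigma/d\ln\rho$ under dressing is therefore

$$\theta=\frac23-\frac{VM}{S^2}.\tag{3}$$

We take (3) as the definition of $\theta$ for any solid. If the covering law of a mass fractal holds down to the cut-off, that is $V(r)\propto(r+r_0)^{3-D}$, then $VM/S^2=(2-D)/(3-D)$ and

$$\theta=\frac{D}{3(3-D)} .\tag{4}$$

This is the exponent in (1). The covering law is needed below only where $\theta$ is expressed through $D$.

If the layer is deposited at a speed $U$, dressing gives $\dot b=U\theta$ and $\dot\rho/\rho=U/b$. We fix $U=\gamma/2\eta$, and define two numbers $X$ and $\chi$ by writing, for the true flow,

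$$\dot b=U(\theta+X),\qquad \frac{\dot\rho}{\rho}=\chi\,\frac Ub .\tag{5}$$

The dressing rule corresponds to $X=0$ and $\chi=1$.

### B. Viscous flow

The solid is an incompressible Newtonian fluid without inertia, and the pores exert no stress. We call a velocity field *admissible* if its gradient is square integrable and

$$v=Ex+v_p,\qquad \operatorname{div}v=0\ \text{ in }\Omega,\tag{6}$$

with $v_p$ periodic and $E$ a constant symmetric matrix. The box deforms at the rate $E$, so the densification rate is $z(v)=-\operatorname{tr}E$. The area changes at the rate

$$\dot S[v]=\int_\Gamma\operatorname{div}_\Gamma v\,dS=\int_\Gamma\big(H\,v_p\cdot n+\operatorname{div}_\Gamma(Ex)\big)\,dS .$$

Let $e(v)$ be the symmetric gradient of $v$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the $L^2$ product and norm over the solid in one box. The true flow is the admissible field $u$ such that

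$$\langle e(u),e(v)\rangle=-U\dot S[v]\quad\text{for all admissible }v.\tag{7}$$

Periodic fields $v$ give the Stokes equations with Laplace's condition on the wall. Fields with $E\ne0$ add the condition that the macroscopic stress vanishes. The choice $v=u$ gives Frenkel's energy balance. By Korn's inequality, $u$ exists and $e(u)$ is unique.

The bulk viscosity $K$ is the largest constant such that

$$2\eta\|e(v)\|^2\ge KV_B\,z(v)^2\quad\text{for all admissible }v.\tag{8}$$

It is measurable, since a pressure $P$ applied to the skeleton adds $P/K$ to $\dot\rho/\rho$. It is positive for a connected solid. In the derivations we choose the unit of time so that $U=1$.

#### 1. In the solid

Let $w$ be any smooth periodic field in $\Omega$, with symmetric gradient, such that $w=n$ on $\Gamma$. One example is the gradient of the signed distance to the wall, truncated smoothly. Put

$$q=\operatorname{div}w,\qquad A=\nabla w-\tfrac13qI .$$

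For any $v$ with periodic gradient, the divergence theorem applied to the vector $w_j\partial_jv_i-w_i\partial_jv_j$ gives

$$\int_\Omega\big(\partial_iw_j\,\partial_jv_i-q\operatorname{div}v\big)=\int_\Gamma\big(n_in_j\partial_jv_i-\operatorname{div}v\big)=-\int_\Gamma\operatorname{div}_\Gamma v .\tag{9}$$

We use this first with $v$ admissible, and then with $v=w$, for which $\operatorname{div}_\Gamma w=H$:

$$\dot S[v]=-\langle A,e(v)\rangle,\qquad \|A\|^2=\tfrac23\|q\|^2-M .\tag{10}$$

The second relation is a case of Reilly's formula [13]. The first, combined with (7), says that $e(u)$ is the orthogonal projection of $A$ on the admissible strain rates. Pythagoras' theorem then gives, for every admissible $v$,

$$-\dot S=\|e(u)\|^2=\|A\|^2-\|A-e(v)\|^2+\|e(u-v)\|^2 .\tag{11}$$

It also gives $\|e(u)\|\le\|A\|$ and $\|e(u-v)\|\le\|A-e(v)\|$.

Since $\int_\Omega q=S$, the mean value of $q$ is $1/b$. We measure the inhomogeneity of the solid by the purely geometrical number

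$$\delta^2=\inf_w\frac1V\int_\Omega(bq-1)^2=\inf_w\frac{V\|q\|^2}{S^2}-1 .\tag{12}$$

#### 2. In the whole box

We now make $w$ incompressible by means of a potential defined in the pores as well as in the solid. This device is borrowed from the bounds of Hashin and Shtrikman and from the translation method for composites [14,15].

Fix a real number $y$, and let $\phi$ be the periodic solution of

$$\Delta\phi=q-\frac yb\ \text{ in the solid},\qquad \Delta\phi=\frac{S(y-1)}{V_B-V}\ \text{ in the pores}.\tag{13}$$

The right-hand side is bounded and has zero mean, so $\phi$ exists and $\nabla\phi$ is continuous. The field

$$v_y=w-\nabla\phi-\frac{y}{3b}\,x\tag{14}$$

is admissible, with $z(v_y)=y/b$. Its strain rate is $A-B$, where $B$ is the traceless part of $\nabla\nabla\phi$.

By Fourier series, $\nabla\nabla\phi$ and $\Delta\phi$ have the same $L^2$ norm over the box. With (13), this gives

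$$\|A-e(v_y)\|^2+\int_{\rm pores}|B|^2=\frac23\int_{\rm box}(\Delta\phi)^2=\frac23\left[\|q\|^2-\frac{S^2}V+\frac{S^2}{V}\frac{(y-1)^2}{1-c}\right].\tag{15}$$

When (10) and (15) are inserted in (11), the terms in $\|q\|^2$ cancel. Since $\dot b=-V\dot S/S^2$, we obtain, for every $y$,

$$X+\frac{2(y-1)^2}{3(1-c)}=\frac{V}{S^2}\left[\int_{\rm pores}|B|^2+\|e(u-v_y)\|^2\right].\tag{16}$$

This identity is exact for every shape and density.

## 3. Results

The inequalities below hold at each instant at which the wall is smooth. They can be integrated across isolated changes of topology, provided that $S$ and $\rho$ remain continuous.

### A. Specific surface area

Setting $y=1$ in (16) shows that $X\ge0$. On the other hand, $-\dot S\le\|A\|^2$ together with (10) and (12) gives $X\le\frac23\delta^2$. Hence, for every solid,

$$\boxed{\ \frac{\gamma}{2\eta}\,\theta\ \le\ \frac{d}{dt}\,\frac1{\rho_S\Sigma}\ \le\ \frac{\gamma}{2\eta}\Big(\theta+\frac23\delta^2\Big).\ }\tag{17}$$

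The lower bound involves only the volume, the area and the integrated mean curvature. As long as (4) holds, it integrates to

$$\frac1{\rho_S\Sigma(t)}\ge\frac1{\rho_S\Sigma(0)}+\frac{D}{3(3-D)}\,\frac{\gamma t}{2\eta},\tag{18}$$

whatever restructuring occurs at large scales.

The case of equality can be identified. Suppose that the solid is connected and $X=0$. Then (16) with $y=1$ shows that $u=v_1$ up to a translation, and that $B=0$ in the pores. Since $\Delta\phi$ also vanishes there, $\nabla\phi$ is constant in each connected pore. By continuity of $\nabla\phi$, the velocity of the wall is

$$u=Un-\frac{U}{3b}\,x,$$

up to one constant vector for each pore. This is the dressing rule. Conversely, such a wall velocity gives $\dot S=U(M-2S/3b)$, that is $X=0$. *Viscous flow thus never removes area more slowly than dressing at the speed $\gamma/2\eta$, and removes it at the same rate exactly when it coincides with dressing.*

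Equality holds in particular when $q$ can be made constant, which is a form of Serrin's overdetermined problem [16]. Slabs, cylinders and balls of half-thickness or radius $R$ are examples. In these cases $w$ is the position vector measured from the mid-plane, axis or centre, divided by $R$. One finds $\theta=2/3$, $1/6$ and $0$ respectively.

A disjoint union of such bodies with a common $b$ still has $\delta=0$, and its $\theta$ is the volume-weighted mean of these values. The lower bound in (17) is therefore attained for every $\theta$ in $[0,2/3]$, which corresponds to $0\le D\le2$. Connected examples are given in part 3D.

### B. Density

Assume $K>0$. Since $z(u-v_y)=(\chi-y)/b$, equations (8) and (16) give

$$X\ge k\,(y-\chi)^2-k_0\,(y-1)^2,\qquad k=\frac{K}{2\eta c},\quad k_0=\frac{2}{3(1-c)},\tag{19}$$

for all $y$. Letting $y\to\infty$ shows that $k\le k_0$. This is the Hashin–Shtrikman bound $K\le K_{HS}=4\eta c/3(1-c)$.

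If $k<k_0$, the maximum of the right-hand side of (19) is $(\chi-1)^2/(k^{-1}-k_0^{-1})$. If $k=k_0$, the right-hand side is linear in $y$, which forces $\chi=1$. In both cases,

$$\boxed{\ (\chi-1)^2\le\kappa X,\qquad \kappa=2\eta c\Big(\frac1K-\frac1{K_{HS}}\Big).\ }\tag{20}$$

Every quantity in (20) can be measured. The inequality is a counterpart, for surface tension, of the relations between thermal expansion and bulk modulus in composites [17]. It shows that the law $\dot c=\gamma S/2\eta V_B$, found in [2] for spherical pores, is exact for every structure with $K=K_{HS}$.

We can now eliminate time. Suppose $\theta>0$, and let

$$s=-\frac{d\ln\rho}{d\ln\Sigma}=\frac{\chi}{\theta+X}$$

be the true exponent, for which (1) predicts $s=1/\theta$. We have $\chi-1=(\theta s-1)+sX$, so that $(\chi-1)^2\ge4sX(\theta s-1)$. If $X>0$, (20) gives $4s(\theta s-1)\le\kappa$. If $X=0$, it gives $\theta s=1$. Therefore

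$$\frac{1-\sqrt{1+\kappa\theta}}{2\theta}\le s\le\frac{1+\sqrt{1+\kappa\theta}}{2\theta}.\tag{21}$$

Writing instead $\theta s-1=[\theta(\chi-1)-X]/(\theta+X)$ and using $X\le\frac23\delta^2$, we get

$$|\theta s-1|\le\delta\sqrt{\frac{2\kappa}{3}}+\frac{2\delta^2}{3\theta}.\tag{22}$$

This bounds the error of the scaling exponent without any assumption on how the sample shrinks. When $\kappa=0$ and $\theta$ is constant, (21) turns the scaling law into the inequality $\Sigma/\Sigma_0\le(\rho/\rho_0)^{-\theta}$.

### C. Lower cut-off

The lower bound in (17) is empty when $\theta\le0$. It can be replaced by a bound which uses only the existence of a well-defined cut-off. We say that the solid has a *single cut-off* $a$, with constant $L\ge1$, if:

- at each point of the wall, the largest tangent ball contained in the solid has a radius $\tau$ between $a$ and $La$;
- $|k_i|\le L/a$, and each $k_i$ varies along the wall by at most $L/a^2$ per unit length;
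- the solid has no bounded component.

We shall prove that there are then positive constants $C_\pm$, depending only on $L$, such that

$$\boxed{\ \frac a3\le b\le C_+a,\qquad C_-\frac\gamma\eta\le\dot b\le C_+\frac\gamma\eta .\ }\tag{23}$$

Thus $a$ and $1/\rho_S\Sigma$ stay within constant factors of $a(0)+\gamma t/\eta$ for as long as the cut-off remains single. The constants do not depend on $c$, $\xi$, $D$ or $K$. The energy method for coarsening [18] usually yields only upper bounds on the growth of a length, whereas (23) is two-sided.

In the proof we set $a=1$, and $C$ denotes constants depending only on $L$.

*Thickness and upper bound.* Up to a set of zero volume, each point of the solid is uniquely of the form $x=p-d\,n(p)$, with $p\in\Gamma$ and $0<d<\tau(p)$. Hence

$$V=\int_\Gamma f\,dS,\qquad f=\int_0^\tau(1-k_1t)(1-k_2t)\,dt .$$

Since $k_i\tau\le1$, we have $1/3\le f\le C$, and the same holds for $b$.

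Choose $w=g(d)\,n(p)$, where $g$ is a fixed smooth function with $g(0)=1$ and $g=0$ for $d\ge1/2$. This field is a gradient, and $|\nabla w|\le C$. Thus $-\dot S\le\|A\|^2\le CV$, which gives $\dot b\le C$.

*A geometrical deficit.* We follow the argument of Heintze and Karcher [19]. Where $H>0$, the inequality $(1-k_1t)(1-k_2t)\le(1-Ht/2)^2$ gives

$$Hf\le\tfrac23\left[1-(1-H\tau/2)^3\right].$$

Where $H\le0$, we have $Hf\le0$. So $Hf\le2/3$ everywhere. On the set $G$ where $k_2\le3/(4L)$, we have $H\tau/2\le7/8$, and so $Hf\le\frac23(1-8^{-3})$.

We claim that every closed geodesic disc of radius $2\pi L$ contains a point where $k_2\le1/(2L)$. Otherwise the Gauss curvature would exceed $1/(2L)^2$ throughout the disc. By Bonnet's argument, no geodesic of length $2\pi L$ issuing from its centre would be minimizing. The whole connected sheet of the wall would then lie in the disc. It would be a closed convex surface with the solid on its inner side, and would enclose a bounded component of the solid, which is excluded.

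By the bound on the variation of $k_2$, the set $G$ contains the disc of radius $1/(4L^2)$ around such a point. Since the curvatures are bounded, every disc of radius $2\pi L+1$ has area at most $C$ and contains an area at least $1/C$ of $G$. Integrating over the centres shows that $G$ has area at least $S/C$. There is therefore an $\alpha>0$, depending only on $L$, such that

$$\int_\Gamma Hf\,dS\le\left(\tfrac23-2\alpha\right)S .\tag{24}$$

*A trial field.* We construct a field of unit divergence whose normal component is a local average of $f$. Let $\epsilon\le1/(4+4L)$, and take a maximal family of points $p_j$ of the wall at geodesic distances at least $\epsilon$ from one another. Let $\zeta_j$ be a smooth partition of unity, supported in the discs of radius $2\epsilon$ around these points, with $|\nabla\zeta_j|\le C/\epsilon$. Put $f_j=\int_\Gamma\zeta_jf\big/\int_\Gamma\zeta_j$.

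Let $O_j$ be the union of the largest tangent balls at the points of the $j$-th disc. Each of these balls contains the ball of radius $1/2$ centred at $p_j-n(p_j)$. So $O_j$ is star-shaped with respect to that ball, and its diameter is at most $4L$.

We use Bogovskii's theorem [20]. In such a domain, every square-integrable function $h$ of zero mean is the divergence of a field vanishing on the boundary, whose gradient has norm at most $C\|h\|$. We apply it to

$$h_j=\zeta_j(p)-\operatorname{div}\big(f_j\zeta_j(p)\,w\big).$$

This function vanishes outside $O_j$, and has zero mean by the choice of $f_j$. Call the resulting field $r_j$, extend it by zero, and put

$$W=\sum_j\big(f_j\zeta_j(p)\,w+r_j\big).$$

Then $\operatorname{div}W=1$ in the solid, and $W=\sum_jf_j\zeta_j\,n$ on the wall.

The normal segments issuing from the disjoint discs of radius $\epsilon/2$ fill disjoint volumes, each at least $\epsilon^2/C$. Hence a box contains at most $CS/\epsilon^2$ points $p_j$, and any point of the solid lies in at most $C/\epsilon^2$ sets $O_j$. It follows that $\|\nabla W\|^2\le C_\epsilon S$, where $C_\epsilon$ depends only on $L$ and $\epsilon$.

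Since $\int_\Gamma\zeta_j(f_j-f)=0$, we also have

$$\left|\int_\Gamma H\,(W\cdot n-f)\right|=\left|\sum_j\int_\Gamma\zeta_j\,\big(H-H(p_j)\big)(f_j-f)\right|\le8L\epsilon V .$$

We fix $\epsilon$, depending only on $L$, so that the last quantity is at most $\alpha S$. The field $v=W-x/3$ is admissible, and by (24),

$$\dot S[v]=\int_\Gamma H\,W\cdot n-\tfrac23S\le-\alpha S,\qquad\|e(v)\|^2\le CS .$$

Equation (7) and the Schwarz inequality give $-\dot S=\|e(u)\|^2\ge\alpha^2S/C$. Therefore $\dot b\ge\alpha^2/(3C)$, which completes the proof of (23).

### D. Slender networks

Consider first a network of struts of radius $2R$ and plates of half-thickness $R$. The junctions are smoothed on the scale $R$ and contain a small fraction $\varepsilon$ of the mass. Outside the junctions we use the fields $w$ of part 3A, for which $q=1/R$. Inside them we interpolate the corresponding potentials with $|\nabla w|=O(1/R)$. Then $\delta^2=O(\varepsilon)$.

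Suppose that, in each of the three directions, a finite fraction of the mass lies on straight lines that cross the box inside the solid. The mean of $e_{ii}(v)$ along such a line is $E_{ii}$. By the Schwarz inequality, $K/\eta c$ is bounded below, so $\kappa=O(1)$. Equations (17) and (22) then give

$$\dot b=U\theta\,[1+O(\varepsilon)],\qquad s=\frac1\theta+O(\sqrt\varepsilon).$$

For Scherer's cubic array, $\theta\to1/6$, and his leading-order result [3] is recovered with an error bound. For a stack of plates pierced by struts, $\theta$ can take any limiting value between $1/6$ and $2/3$. These connected solids approach equality in (17) for every $D$ between 1 and 2, including $D=1.8$.

We now show that $\kappa$ cannot be removed from the density law. The construction is inspired by lattices with negative thermal expansion [21].

Replace each bond of a cubic lattice by a rhombus made of two equilateral triangles of side $\ell$, with the bond as its long diagonal. The rhombi on bonds parallel to $x_1$, $x_2$ and $x_3$ lie parallel to the planes $x_1x_2$, $x_2x_3$ and $x_3x_1$ respectively. The four sides are struts of radius $R_1$. The short diagonal is a strut of radius $R_2\le R_1$. We let $\ell\to\infty$ at fixed radii and fixed junction shapes.

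In a strut of radius $R_i$, the field $U(w-qx/3)$ has strain rate exactly $UA$ and shortens the strut at the relative rate $2U/3R_i$. The lattice parameter $\Lambda$ obeys $\Lambda^2=4\ell_1^2-\ell_2^2$, where $\ell_1$ and $\ell_2$ are the lengths of a side and of the short diagonal. The free contractions of all the struts are thus compatible with one another, and they correspond to

$$\frac{\dot\rho}{\rho}=\frac{\gamma}{3\eta}\left(\frac4{R_1}-\frac1{R_2}\right).\tag{25}$$

To see that (25) is the limit of the true rate, add a rigid motion in each strut so as to match the velocities of the nodes. Near each node, write the difference from the node velocity as a curl and cut off its vector potential. This gives an admissible $v$ with $\|UA-e(v)\|=O(1)$ as $\ell\to\infty$. Hence $\|e(u-v)\|=O(1)$.

Next, average any admissible field $v'$ over balls of radius $R_2$ centred at the nodes. The elongation rate of a strut, computed from these averages, is an average of line integrals of $e(v')$. It is therefore at most a constant times $\|e(v')\|\sqrt\ell/R_2$. The five elongation rates of a rhombus determine that of its long diagonal. Thus $KV_B$ is at least a constant times $\eta R_2^2\ell$, and (8) gives $z(u-v)=O(\ell^{-1/2})$. This proves (25).

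For $R_1>4R_2$, *the network expands while it sinters.* Yet in the same limit

$$\theta=\frac23-\frac{5(4R_1^2+R_2^2)}{2(4R_1+R_2)^2}\ge\frac1{24},\qquad \delta^2\le\frac{5(4R_1^2+R_2^2)}{(4R_1+R_2)^2}-1\le\frac14 .$$

When $R_1/R_2$ is large, $\chi\simeq-R_1/3R_2$, while $X\le1/6$ and $\kappa=O(R_1^2/R_2^2)$. So (20) is sharp up to a constant factor, and $\chi$ cannot be bounded in terms of $\theta$ and $\delta$ alone.

## 4. Discussion

The results separate the two predictions contained in (1). The loss of area is constrained by geometry alone, through (17) and (23). The gain in density depends also on the stiffness of the skeleton, through (20).

Table I lists the minimal growth rate of $b$ for the dimensions $D\simeq1.8$ and $D\simeq2.3$ reported in [5] for basic and neutral aerogels. Where (4) applies, two adsorption measurements separated by an isothermal treatment of duration $\Delta t$ give the bound $\eta\ge\theta\gamma\,\Delta t/2\Delta b$, with no adjustable parameter. Since $V$, $S$ and $M$ can be read from a tomographic image, (17) can also be tested without assuming (4).

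| $D$ | $\theta$ | Lower bound on $\eta\dot b/\gamma$ |
|---|---|---|
| 1 | 1/6 | 1/12 |
| 1.8 | 1/2 | 1/4 |
| 2 | 2/3 | 1/3 |
| 2.3 | 23/21 | 23/42 |

*Table I. The exponent (4) and the corresponding lower bound (17).*

Equation (3) also describes the two ends of the process, where [5] found corrections to scaling. For an aggregate of equal tangent spheres it gives $\theta=0$, whatever the value of $D$. For equal spherical pores it gives $\theta=2/[3(1-c)]$. Along the dressing path this integrates to

$$\Sigma\propto\left(\frac{1-c}{c}\right)^{2/3}.$$

This should replace equation (24) of [5], where the exponent $-1/3$ would make $\Sigma$ diverge at full density.

Light aerogels are much softer than the Hashin–Shtrikman bound, so $\kappa$ is large and (21) leaves a wide range for $s$. This is consistent with the finding of Scherer et al. [8] that the mean pore size does not suffice to predict their densification.

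If the uniform contraction and the conservation of $D$ assumed in [5] do hold, together with a single cut-off, then (1) and (23) give

$$\rho\sim\rho_0\left(1+\frac{\gamma t}{\eta a(0)}\right)^{3(3-D)/D}$$

up to constant factors. Power laws in time were obtained approximately in [6,7]. Here the linear growth of the cut-off, on which this law rests, follows from the Stokes equations.

## 5. Conclusion

We have derived from the equations of viscous flow an exact identity for the error of the dressing rule. It makes the exponent $D/3(3-D)$ the coefficient of a sharp lower bound on the rate of area loss, and it bounds the error of the density law for any geometry. We have also proved linear growth of a single cut-off, and shown that a connected solid can expand during sintering.

We have not proved that the flow conserves the covering law or the single cut-off, nor that it can be continued through every change of topology. These remain hypotheses of the time-integrated statements, though not of the instantaneous bounds (17) and (20). The example of part 3D shows that a derivation of the density law for very soft aerogels will need information on their large-scale mechanics.
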